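\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\pure}[1]{\vert #1\rangle\langle #1\vert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Popt}{P_{\rm opt}}
\newcommand{\Pre}{P_{\rm re}}
\newcommand{\Pcl}{P_{\rm cl}}

\begin{document}

\title{Optimal Scaling of Quantum Stochastic Walk Networks\\
for Quantum State Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Quantum Stochastic Walk on a network with sinks can be tuned to discriminate quantum states. We determine how fast the best network with $n$ nodes approaches the optimal probability of correct detection, for every finite ensemble and every noise parameter $0<p<1$. The gap vanishes if the node basis is an optimal measurement. Otherwise it is $\Theta(1/n)$ if some real measurement is optimal, and $\Theta(\log n/n)$ if none is. The lower bounds hold for all topologies, and layered networks of constant width attain them. The logarithm is the cost of a real Hamiltonian, and it disappears when complex couplings are allowed.
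\end{abstract}

\section{Introduction}

Quantum Stochastic Walks (QSW) describe a walker that moves on a graph by both coherent hopping and incoherent jumps \cite{Whitfield,Caruso}. Its state obeys the master equation
\begin{equation}
\frac{\dd\rho}{\dd t}=-i(1-p)[H,\rho]+p\sum_k\Big(L_k\rho L_k^\dagger-\frac12\{L_k^\dagger L_k,\rho\}\Big),
\label{eq:master}
\end{equation}
where $p$ sets the weight of the jumps. Dalla Pozza and Caruso \cite{DC1} used such walks as receivers for state discrimination. They compared four parametrizations numerically on two small networks, and found it best to tune the Hamiltonian and the jumps independently. They left open how the performance scales with the number of nodes and layers.

Later work solved a network with four nodes and two sinks at $p=0$ and $p=1$, and explored deeper networks numerically \cite{DC2}. Related models have been realized optically \cite{Laneve} and applied to classification \cite{Wang}. Without noise, arbitrary measurements can be implemented by discrete-time walks \cite{Kurzynski,Li} and by a time-independent Hamiltonian on a long chain \cite{DePasquale}. To our knowledge, for $0<p<1$ neither convergence to the optimum nor any rate has been established.

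In the discrimination problem, a state $\rho^{(m)}$ on $\mathbb C^M$, $m=1,\dots,\cM$, is prepared with probability $q_m$. A Positive Operator-Valued Measure (POVM) $\{\Pi_m\}$ identifies it with probability $P_c=\sum_mq_m\Tr[\Pi_m\rho^{(m)}]$, whose maximum we call $\Popt$ \cite{Helstrom}. By semidefinite duality \cite{Yuen,Eldar} there is a Hermitian $Y$ with $\Tr Y=\Popt$ and $Y_m:=Y-q_m\rho^{(m)}\ge0$ for all $m$. Hence $Y_m\le I$, and every POVM satisfies
\begin{equation}
\Popt-P_c=\sum_m\Tr[Y_m\Pi_m].
\label{eq:dual}
\end{equation}

Here we answer the scaling question of \cite{DC1} for all ensembles, with upper and lower bounds that match up to constant factors. The answer depends on whether an optimal measurement must have complex entries. It therefore connects with the resource theory of imaginarity \cite{Hickey,Wu} and with time-reversal symmetry in quantum walks \cite{Zimboras}.

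\section{Quantum Stochastic Walks on networks}

We use scheme (d) of \cite{DC1}. The network has $n$ ordinary nodes and $\cM$ sinks. The Hamiltonian $H$ is a real symmetric $n\times n$ matrix. The jump operators are $L_{ij}=\sqrt{T_{ij}}\ket i\bra j$, with $T_{ij}\ge0$ and $\sum_iT_{ij}=1$. Both $H$ and $T$ vanish on missing links and are otherwise free. Our lower bounds also allow diagonal entries, so they cover schemes (a) and (b) of \cite{DC1}. Our constructions have zero diagonals.

Sink $m$ absorbs population at rate $2\Gamma$ from its own ordinary node $s_m$, called a sinker. With $S=\sum_m\pure{s_m}$, the state on the ordinary nodes evolves as
\begin{equation}
\frac{\dd\rho}{\dd t}=K\rho+\rho K^\dagger+p\sum_{i,j}T_{ij}\rho_{jj}\pure i,
\qquad K=-i(1-p)H-\frac p2-\Gamma S .
\label{eq:K}
\end{equation}
Throughout, $0<p<1$ and $\Gamma>0$ are fixed, and logarithms are natural.

\section{Network model}

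The unknown state is placed on $M$ input nodes through the coordinate embedding $J:\mathbb C^M\to\mathbb C^n$. At time $\tau$ we guess $m$ if the walker is in sink $m$, and any other outcome counts as a failure. Since $P_c$ is nondecreasing in $\tau$, we work with the limit $\tau\to\infty$.

Let $\Delta(n)$ be the infimum of $\Popt-P_c$ over all networks with $n$ ordinary nodes, of any topology. Let $\Delta(w,L)$ be the infimum over the layered model $Mr-w-\dots-w-\cM$, with $L\ge2$ intermediate layers of $w$ nodes. In this model the links join nodes of the same intermediate layer or of consecutive layers, the input nodes are not linked to each other, and the sinkers lie in the last intermediate layer. Thus $\Delta(M+wL)\le\Delta(w,L)$.

The benchmarks are $\Pcl\le\Pre\le\Popt$. Here $\Pcl=\sum_j\max_mq_m\rho^{(m)}_{jj}$ is obtained by measuring in the node basis, and $\Pre$ is the maximum of $P_c$ over POVMs with real entries.

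Two lemmas reduce the problem to the evolution before the first jump. A \emph{labelling} assigns a hypothesis $m(j)$ to each node $j$, and $Q_m$ is the projector on the nodes labelled $m$. For an $n\times M$ matrix $X$ we define the Hilbert seminorm
\[
\|X\|_Y^2=\sum_m\Tr[Y_mX^\dagger Q_mX]\le\|X\|_2^2 ,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:first}
Every network has a labelling for which
\[
\Popt-P_c\ \ge\ \varepsilon:=p\int_0^\infty\|e^{Kt}J\|_Y^2\,\dd t .
\]
\end{lemma}

\begin{proof}
Put $\gamma_j=p+2\Gamma S_{jj}$ and
\[
E_j=\gamma_j\int_0^\infty J^\dagger e^{K^\dagger t}\pure je^{Kt}J\,\dd t .
\]
Since $K+K^\dagger=-\operatorname{diag}(\gamma_j)$, the $E_j$ form a POVM. Outcome $j$ means that the first jump or absorption occurs at node $j$. The state after that event does not depend on the input. Duhamel's formula for \eqref{eq:K} therefore gives the probability of sink $m$ as $\sum_jr_{m|j}\Tr[E_j\rho]$, with $r_{m|j}\ge0$ and $\sum_mr_{m|j}\le1$ independent of the input $\rho$. So $P_c\le\sum_j\max_mq_m\Tr[E_j\rho^{(m)}]$. Label $j$ by a maximizing $m$, and use \eqref{eq:dual} and $\gamma_j\ge p$.
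\end{proof}

\begin{lemma}\label{lem:read}
Let $H_0$ be a Hamiltonian on labelled nodes, respecting the links of a model with $L\ge2$ intermediate layers. Adding $\cM$ nodes to each intermediate layer gives a network whose sinks realize the POVM
\[
\Pi_m=\int_0^\infty pe^{-pt}\,\Pi_m(t)\,\dd t,\qquad
\Pi_m(t)=J^\dagger e^{iH_0t}Q_me^{-iH_0t}J .
\]
\end{lemma}

\begin{proof}
Call the new nodes $(\ell,m)$, for $1\le\ell\le L$, and put $s_m=(L,m)$ and $(1-p)H=H_0\oplus0$. Let $T$ send an old node with label $m$ to the node $(\ell,m)$ of its own layer, or to $(1,m)$ if it is an input node. Let $T$ send $(\ell,m)$ to $(\ell+1,m)$ for $\ell<L$, and $(L,m)$ to $(L-1,m)$.

The first jump occurs at an exponential time of rate $p$, and it starts from label $m$ with effect $\Pi_m$. The walker then stays on the nodes $(\ell,m)$. Each visit to $s_m$ ends in absorption with probability $2\Gamma/(2\Gamma+p)$, so it reaches sink $m$ with probability one.
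\end{proof}

Any layer can be padded with nodes on which $H_0$ vanishes.

\section{Results}

\begin{theorem}\label{thm:main}
Fix an ensemble and a width $w\ge w_0:=(16M+1)\cM$.
\begin{enumerate}
\item[(i)] If $\Pcl=\Popt$, then $\Delta(n)=0$ for $n\ge M+2\cM$, and $\Delta(w,L)=0$.
\item[(ii)] If $\Pcl<\Pre=\Popt$, then $\Delta(n)=\Theta(1/n)$ and $\Delta(w,L)=\Theta(1/L)$.
\item[(iii)] If $\Pre<\Popt$, then $\Delta(n)=\Theta(\log n/n)$ and $\Delta(w,L)=\Theta(\log L/L)$.
\end{enumerate}
If $H$ may be complex Hermitian, the rates in (iii) become those in (ii).
\end{theorem}

Part (i) is Lemma~\ref{lem:read} with $H_0=0$. The rest follows from the next two theorems, taking $L=\lfloor(n-M)/w_0\rfloor$ for the upper bounds on $\Delta(n)$.

\begin{theorem}\label{thm:lower}
For every $n$, even if complex Hermitian $H$ is allowed,
\begin{equation}
\Delta(n)\ge\frac{p\,(\Popt-\Pcl)}{pn+2\Gamma\cM}.
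\label{eq:lowA}
\end{equation}
If $H$ is real and $D:=\Popt-\Pre>0$, then for all $n\ge n_0(M,\cM,D,\Gamma/p)$,
\begin{equation}
\Delta(n)\ge\frac{D^2e^{-8\pi M/D}}{512\,M(\cM+1)}\cdot\frac{\log n}{n}.
\label{eq:lowB}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $w\ge w_0$ and $L\ge2$. If $\Pre=\Popt$, or if complex Hermitian $H$ is allowed, then $\Delta(w,L)\le2/L$. For every ensemble, with real $H$,
\[
\Delta(w,L)\le C\,\frac{\log L}{L},
\]
where $C$ is an absolute constant.
\end{theorem}

The constant in \eqref{eq:lowA} cannot be improved in general. It is asymptotically exact for the real pure states studied in \cite{DC2,Laneve}.

\begin{corollary}\label{cor:qubit}
For the equiprobable states $\cos\vartheta\ket1\pm\sin\vartheta\ket2$, with $0<\vartheta\le\pi/4$, and for $n\ge7$,
\[
\frac{\sin2\vartheta}{2(n+4\Gamma/p)}\le\Delta(n)\le\frac{\sin2\vartheta}{2(n-5)} .
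\]
\end{corollary}

Both ensembles tested in \cite{DC1} belong to case (iii). For a real POVM only $\re\rho^{(m)}$ matters, which gives the following values.
\[
\begin{array}{l|ccc}
&\Pcl&\Pre&\Popt\\\hline
\text{two qubit states}&\frac12+\frac{\sqrt2}{16}&\frac12+\frac{\sqrt{11}}{16}&\frac12+\frac{\sqrt5}{8}\\[2pt]
\text{four noisy Fourier states}&0.25&0.6&0.775
\end{array}
\]
The first row applies Helstrom's formula to the Bloch vectors $(\frac12,-\frac12,\frac{\sqrt2}2)$ and $(-\frac14,\frac14,\frac{\sqrt2}4)$. These round to the matrices printed in \cite{DC1} and reproduce the value $0.7795$ quoted there. In the second row, two of the four states are complex conjugates, and no real POVM tells them apart.

\subsection{The lower bound of order $1/n$}

We use the classical endpoint inequality for exponential sums (see \cite{BEZ}): every matrix element $f(t)$ of $e^{Kt}$, in any pair of vectors, satisfies
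\begin{equation}
|f(0)|^2\le-2\re\Tr K\int_0^\infty|f|^2\,\dd t .
\label{eq:endpoint}
\end{equation}
To see this, let $\chi$ be the characteristic polynomial of $K$. The solutions of $\chi(\partial_t)f=0$ form an $n$-dimensional subspace of $L^2(0,\infty)$, on which $\partial_t$ has trace $\Tr K$. An orthonormal basis of it satisfies
\[
\sum_k|f_k(0)|^2=-2\re\sum_k\langle f_k,\partial_tf_k\rangle=-2\re\Tr K ,
\]
and Cauchy--Schwarz gives \eqref{eq:endpoint}.

Here $-2\re\Tr K=pn+2\Gamma\cM$. Summing \eqref{eq:endpoint} over the entries of the matrices $Q_me^{Kt}JY_m^{1/2}$ gives $p\|J\|_Y^2\le(pn+2\Gamma\cM)\varepsilon$. Moreover
\begin{equation}
\|J\|_Y^2=\Tr Y-\sum_{j=1}^Mq_{m(j)}\rho^{(m(j))}_{jj}\ge\Popt-\Pcl .
\label{eq:JY}
\end{equation}
With Lemma~\ref{lem:first} this proves \eqref{eq:lowA}.\qed

\subsection{The lower bound of order $\log n/n$}

From a network with small $\varepsilon$ we build a real POVM. Its loss \eqref{eq:dual} must be at least $D$, and we bound that loss in terms of $\varepsilon$.

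The construction splits the energy axis in two. Where the levels of $H$ are sparse, analytic continuation shows that the time-reversed walk also performs well, and the average of the two walks is a real measurement. The levels can have density of order $\log n$ only on a set of length $O(n/\log n)$. The corresponding part of the state cannot move fast enough, so it is already well measured at $t=0$, again by a real measurement. Counting exponents locally is a familiar device for exponential sums \cite{Nazarov}, and the analytic cutoff below is of the kind used for Kolmogorov's weak-type inequality \cite{Garnett}.

\paragraph{Notation.}
In this subsection $H$ stands for $2(1-p)H/p$, and $g=2\Gamma/p$. Put
\[
R(z)=(z-H+igS)^{-1},\qquad R_0(z)=(z-H)^{-1},\qquad R_0-R=igRSR_0 .
\]
Integrals in $x$ run over $\mathbb R$, and functions of $z$ inside them are evaluated at $z=x+i$ unless otherwise stated. On that line $\|R\|\le1$. Plancherel's theorem gives
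\begin{equation}
\frac1\pi\int\|RJ\|_Y^2\,\dd x=\varepsilon,\qquad
\frac1\pi\int\|R^\dagger X\|_2^2\,\dd x\le\|X\|_2^2
\label{eq:planch}
\end{equation}
for every matrix $X$. Also $R_0^\dagger R_0=(1+(x-H)^2)^{-1}$, so
\begin{equation}
\frac1\pi\int\|R_0(x\pm i)J\|_2^2\,\dd x=M .
\label{eq:mass}
\end{equation}

Let $\lambda_k$ and $\xi_k$ be the eigenvalues and orthonormal eigenvectors of $H$. Define
\[
\nu(x)=\sum_k\frac1{1+(x-\lambda_k)^2},\qquad
\mu(x)=\sum_k\frac{\|S\xi_k\|^2}{1+(x-\lambda_k)^2}=\|SR_0(x+i)\|_2^2 ,
\]
and
\[
\theta=\frac{\log n}{64},\qquad W=\frac{n(\cM+1)}\theta,\qquad
F(z)=\frac1\theta\sum_k\frac{1+n\|S\xi_k\|^2}{2+i(z-\lambda_k)} .
\]
For $\im z<2$ we have $\re F>0$. Moreover $\re F(x+i)=(\nu+n\mu)/\theta$, and $F(z)=W/(iz)+O(z^{-2})$ at infinity.

\paragraph{Step 1: the cutoff.}
For $\kappa>0$ put
\[
\phi=\frac{\kappa F}{1+\kappa F},\qquad\psi=1-\phi=\frac1{1+\kappa F}.
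\]
Both are analytic for $\im z<2$, where $|\phi|^2\le\re\phi\le1$ and $|\psi|^2\le\re\psi\le1$. Closing the contour below the line $\im z=1$ gives
\begin{equation}
\int|\phi|^2\,\dd x\le\int\re\phi\,\dd x=\pi\kappa W .
\label{eq:phiL2}
\end{equation}
Let $\beta=\Tr[J^\dagger|\phi\psi|(H)J]$. Since $|\phi\psi|\le\kappa|F|/(1+\kappa^2|F|^2)$, we have $\int_0^\infty\beta\,\dd\kappa/\kappa\le\pi M/2$. We can therefore fix $\kappa$ such that
\begin{equation}
\frac{2M}D\le\kappa\le\kappa_1:=\frac{2M}De^{8\pi M/D},\qquad\beta\le\frac D{16}.
\label{eq:kappa}
\end{equation}
In particular $\kappa\ge1$.

\paragraph{Step 2: a real POVM.}
Since $H$ is real, so is $X_0=(\re\phi)(H)J$. Consider the real positive semidefinite matrices
\[
\widetilde\Pi_m=X_0^\dagger Q_mX_0+\frac1\pi\int\re\psi\ \re\big[J^\dagger R_0^\dagger Q_mR_0J\big]\,\dd x ,
\]
where the real part of a matrix is taken entrywise. Poisson's formula for $\re\psi$ in the half-plane $\im z<1$ gives
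\[
\sum_m\widetilde\Pi_m=J^\dagger\big[(\re\phi)^2+\re\psi\big](H)J
=I-J^\dagger[\re\phi\,\re\psi](H)J .
\]
The missing term is real and positive semidefinite, with trace at most $\beta$. Adding it to $\widetilde\Pi_1$ gives a real POVM. The complex conjugate of $R_0(x+i)$ is $R_0(x-i)$, so \eqref{eq:dual} yields
\begin{equation}
D\le\beta+\|X_0\|_Y^2+\frac{I_++I_-}2,\qquad
I_\pm=\frac1\pi\int\re\psi(x+i)\,\|R_0(x\pm i)J\|_Y^2\,\dd x .
\label{eq:split}
\end{equation}

\paragraph{Step 3: the sinkers.}
We show that
\begin{equation}
\eta:=\frac1\pi\int|\psi|^2\|SR_0J\|_2^2\,\dd x\le2(M\cM)^{3/4}(\theta/n)^{1/4}.
\label{eq:eta}
\end{equation}
We have $\|SR_0J\|_2^2\le\mu$ and $|\psi|\le(1+n\mu/\theta)^{-1}$. Hence
\[
|\psi|^2\|SR_0J\|_2^{1/2}\le(|\psi|\mu)^{1/4}\le(\theta/n)^{1/4}.
\]
Next,
\[
\|SR_0J\|_2\le\sum_k\frac{\|S\xi_k\|\,\|J^\dagger\xi_k\|}{|x+i-\lambda_k|},
\]
and the numerators sum to at most $\sqrt{M\cM}$. Minkowski's inequality in $L^{3/2}$, together with $\int(1+x^2)^{-3/4}\dd x<2\pi$, gives $\int\|SR_0J\|_2^{3/2}\dd x\le2\pi(M\cM)^{3/4}$. This proves \eqref{eq:eta}.

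From $R_0=R+igRSR_0$, \eqref{eq:planch} and $\|R\|\le1$ we also obtain
\begin{equation}
\varepsilon_1:=\frac1\pi\int|\psi|^2\|R_0J\|_Y^2\,\dd x\le2\varepsilon+2g^2\eta .
\label{eq:eps1}
\end{equation}

\paragraph{Step 4: the dense part of the spectrum.}
Cauchy's formula gives $\phi(H)=\frac i{2\pi}\int\phi R_0\,\dd x$. The function $R_0-R$ is analytic in the upper half-plane and is $O(z^{-2})$, so its integral vanishes. Therefore
\[
\phi(H)J=\frac i{2\pi}\int\phi RJ\,\dd x+\frac g{2\pi}\int\psi RSR_0J\,\dd x .
\]
By Cauchy--Schwarz, \eqref{eq:planch} and \eqref{eq:phiL2}, the first term has $Y$-seminorm at most $\frac12\sqrt{\kappa W\varepsilon}$. Pairing the second term with an arbitrary $X$ and using the inequality in \eqref{eq:planch} bounds its Hilbert--Schmidt norm by $\frac12g\sqrt\eta$. Finally $\im\phi=-\im\psi$, so $(\im\phi)^2\le|\phi\psi|$ and $\|(\im\phi)(H)J\|_2^2\le\beta$. Together these give
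\begin{equation}
\|X_0\|_Y^2\le\Big(\tfrac12\sqrt{\kappa W\varepsilon}+\tfrac12g\sqrt\eta+\sqrt\beta\Big)^2
\le\kappa W\varepsilon+g^2\eta+3\beta .
\label{eq:dense}
\end{equation}

\paragraph{Step 5: the sparse part of the spectrum.}
Cauchy--Schwarz and \eqref{eq:mass} give $I_+\le\sqrt{M\varepsilon_1}$. To bound $I_-$, put
\[
b(z)=\prod_k\frac{z-\lambda_k}{z-\lambda_k-2i}.
\]
Then $|b(x+i)|=1$ and
\[
|b(x-i)|^{-2}=\prod_k\Big(1+\frac8{1+(x-\lambda_k)^2}\Big)\le e^{8\nu(x)} .
\]
The rational function $b\psi R_0J$ has no poles for $\im z<2$ and is $O(1/z)$. Its entries thus belong to the Hardy space $H^2$ of the half-plane $\im z<1$, where the $L^2$ norm on any horizontal line is at most that on the boundary \cite{Garnett}. Applying this to the entries of $Q_mb\psi R_0JY_m^{1/2}$ gives
\[
\frac1\pi\int_{\nu\le\theta}|\psi(x-i)|^2\|R_0(x-i)J\|_Y^2\,\dd x\le e^{8\theta}\varepsilon_1 .
\]
Harnack's inequality for the positive harmonic function $\re\psi$ on $\im z<2$ gives $\re\psi(x+i)\le3|\psi(x-i)|$. By Cauchy--Schwarz and \eqref{eq:mass}, the set $\{\nu\le\theta\}$ then contributes at most $3e^{4\theta}\sqrt{M\varepsilon_1}$ to $I_-$. On $\{\nu>\theta\}$ we have $\re\psi(x+i)\le1/\kappa$, so this set contributes at most $M/\kappa$. Hence
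\begin{equation}
\frac{I_++I_-}2\le\frac M{2\kappa}+2n^{1/16}\sqrt{M\varepsilon_1}.
\label{eq:sparse}
\end{equation}

\paragraph{Step 6: conclusion.}
Insert \eqref{eq:dense} and \eqref{eq:sparse} in \eqref{eq:split}. By \eqref{eq:kappa}, $4\beta+M/(2\kappa)\le D/2$. With \eqref{eq:eps1} we obtain
\[
\frac D2\le\kappa_1W\varepsilon+g^2\eta+2n^{1/16}\sqrt{2M(\varepsilon+g^2\eta)} .
\]
If $\varepsilon>\log n/n$ there is nothing to prove. Otherwise, by \eqref{eq:eta}, the last two terms tend to zero as $n\to\infty$, uniformly over networks. For $n\ge n_0$ their sum is at most $D/4$, so $\varepsilon\ge D/(4\kappa_1W)$. With Lemma~\ref{lem:first} this is \eqref{eq:lowB}.\qed

\subsection{Networks with gap of order $1/L$}

Let $\{\Pi_m^*\}$ be an optimal POVM and put $d=M\cM$. Completing the isometry $\zeta\mapsto\sum_m\sqrt{\Pi_m^*}\,\zeta\otimes\ket m$ to a unitary gives Naimark projectors $\widehat\Pi_m$ on $\mathbb C^d$. They sum to the identity, and their compressions to the first $M$ coordinates are the $\Pi^*_m$. They can be taken real when the $\Pi_m^*$ are real.

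For the first claim of Theorem~\ref{thm:upper} we combine Lemma~\ref{lem:read} with the chain of De Pasquale et al.\ \cite{DePasquale}, which is a form of Feynman's clock \cite{Feynman}. Let $h$ be the adjacency matrix of the path $0,1,\dots,L$, and put $H_0=v\,h\otimes I_d$.

At site $0$ the nodes are the standard basis of $\mathbb C^d$. The first $M$ of them are the input nodes, and the others are placed in layer $1$. At site $\ell\ge1$ the nodes form a basis of common eigenvectors of the $\widehat\Pi_m$. They are labelled accordingly and placed in layer $\ell$. Each layer has at most $2d$ nodes. In this basis $H_0$ has zero diagonal, and it is real when the $\widehat\Pi_m$ are real and the basis is chosen real. Whatever the labels at site $0$,
\[
\Pi_m(t)\ge\big(1-|\bra0e^{-ivth}\ket0|^2\big)\Pi_m^* .
\]
The eigenvalues $\omega_k$ of $h$ are simple, and their weights at site $0$ are $a_k=\frac2{L+2}\sin^2\frac{\pi k}{L+2}$. As $v\to\infty$,
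\begin{equation}
\int_0^\infty pe^{-pt}|\bra0e^{-ivth}\ket0|^2\,\dd t
=\sum_{k,l}\frac{p^2a_ka_l}{p^2+v^2(\omega_k-\omega_l)^2}\longrightarrow\sum_ka_k^2 .
\label{eq:return}
\end{equation}
The limit is at most $\max_ka_k<2/L$, which proves the claim.\qed

\begin{proof}[Proof of Corollary~\ref{cor:qubit}]
Here $\Pcl=\frac12$ and $\Popt=\frac12(1+\sin2\vartheta)$, so the lower bound is \eqref{eq:lowA}.

For the upper bound put $N=n-5$. Let $h$ be the $N\times N$ Jacobi matrix of the uniform measure on $N$ points placed symmetrically about zero. It has zero diagonal, simple spectrum and weights $a_k=1/N$ at its first site. Identify that site with $\ket-=(\ket1-\ket2)/\sqrt2$, and the other sites with $N-1$ intermediate nodes. Let $H_0=vh$ on this chain, and let $H_0$ annihilate $\ket1+\ket2$.

Label the input nodes $1$ and the other nodes $2$. Lemma~\ref{lem:read} with $L=2$ adds four nodes, for a total of $n$. By \eqref{eq:return}, $\Pi_2\to(1-1/N)\pure-$ as $v\to\infty$, so the gap tends to $\sin2\vartheta/(2N)$.
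\end{proof}

\subsection{Networks with gap of order $\log L/L$}

For the second claim of Theorem~\ref{thm:upper} we need a real $H_0$ that implements a complex POVM. We write the imaginary unit as a real $2\times2$ matrix, as in real simulations of quantum mechanics \cite{McKague}. The walker then splits into a right-moving and a left-moving packet, and we read the two in conjugate bases. Below, $C$ denotes absolute constants.

\paragraph{A one-way packet.}
On $\ell^2(\mathbb Z)$ put $(Gu)(x)=\frac12[u(x-1)-u(x+1)]$. The operator $G$ is real and antisymmetric, with $\|G\|=1$. Fix a unit vector $c$ whose Fourier transform $\hat c$ is smooth, real, even and supported in $[-\pi/3,\pi/3]$. Then $c$ is real, even and rapidly decreasing, and
\[
(e^{sG}c)(x)=\frac1{2\pi}\int\hat c(k)\,e^{i(kx-s\sin k)}\,\dd k .
\]
For $s\ge0$ and $x\le s/4$, the derivative of the phase has modulus at least $(s+|x|)/5$ on the support of $\hat c$. Its higher derivatives are at most $s$ in modulus. Two integrations by parts give $|(e^{sG}c)(x)|\le C(1+s+|x|)^{-2}$, and hence
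\begin{equation}
\sum_{x\le s/4}|(e^{sG}c)(x)|^2\le C(1+s)^{-3}.
\label{eq:tail}
\end{equation}
By reflection, the same bound holds for $e^{-sG}c$ on $x\ge-s/4$.

\paragraph{Reduction to layers.}
The vector $c$ must become a node, and a block Lanczos construction achieves this. Let $\Lambda$ be the projector on $x\ge1$, and let $\delta_x$ be the site vectors. Define the real spaces
\[
V_0=\operatorname{span}\{\Lambda c,(1-\Lambda)c,\delta_0,\delta_1\},\qquad V_{\ell+1}=V_\ell+GV_\ell ,
\]
and put $U_0=V_0$ and $U_\ell=V_\ell\ominus V_{\ell-1}$. Since $V_{\ell+1}=V_\ell+GU_\ell$, each $U_\ell$ has dimension at most $4$. Antisymmetry makes $G$ block tridiagonal in the $U_\ell$. The range of $[\Lambda,G]$ lies in $\operatorname{span}\{\delta_0,\delta_1\}$, so by induction every $V_\ell$, and hence every $U_\ell$, is invariant under $\Lambda$.

Choose a real orthonormal basis of $U_0$ that contains $c$. For $1\le\ell\le L$ choose a real orthonormal basis of $U_\ell$ made of eigenvectors of $\Lambda$. We call these right or left vectors according to whether the eigenvalue is $1$ or $0$, and we write $P^+$ and $P^-$ for the projectors on their spans.

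Let $G_L$ be the compression of $G$ to $V_L$. Then $G_L^kc=G^kc$ for $k\le L$, so Taylor's formula gives
\begin{equation}
\|e^{sG_L}c-e^{sG}c\|\le\frac{2|s|^{L+1}}{(L+1)!}\le2^{-L}\qquad\text{for }|s|\le L/6 .
\label{eq:trunc}
\end{equation}
Unit vectors $u\in V_0$ satisfy $|u(x)|\le C(1+|x|)^{-2}$. Splitting the scalar product at $x=\pm s/4$ and using \eqref{eq:tail} shows that the projection of $e^{\pm sG}c$ on $V_0$ has squared norm at most $C(1+s)^{-3}$. The same bound holds for $(1-\Lambda)e^{sG}c$ and for $\Lambda e^{-sG}c$. With \eqref{eq:trunc} we conclude that, for $0\le s\le L/6$,
\begin{equation}
\delta(s):=1-\frac12\sum_\pm\|P^\pm e^{\pm sG_L}c\|^2\le C(1+s)^{-3}+C4^{-L}.
\label{eq:delta}
\end{equation}

\paragraph{The network.}
On the complexification of $V_L\otimes\mathbb R^2\otimes\mathbb R^d$ take the real symmetric Hamiltonian
\[
H_0=v\,(iG_L)\otimes\sigma_y\otimes I_d .
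\]
Let $y_\pm=(1,\pm i)/\sqrt2$ be the eigenvectors of $\sigma_y$, and define
\[
Q_m^\pm=\pure{y_\pm}\otimes\widehat\Pi_m+\pure{y_\mp}\otimes\overline{\widehat\Pi_m}.
\]
For each sign, these are real orthogonal projectors that sum to the identity.

The nodes are the products $u\otimes f$, where $u$ runs over the chosen basis of $V_L$. If $u$ is a right or left vector, $f$ runs over a real orthonormal basis of common eigenvectors of the $Q^+_m$ or the $Q_m^-$, respectively. The node has label $m$ when $f$ lies in the range of the $m$-th projector. If $u\in U_0$, then $f$ runs over the standard basis and the label is arbitrary. The input nodes are $c\otimes(1,0)\otimes\ket j$ for $j\le M$.

Place the nodes with $u\in U_\ell$ in layer $\ell$, and the remaining nodes with $u\in U_0$ in layer $1$. Each layer has at most $16d$ nodes, so width $w_0$ suffices for Lemma~\ref{lem:read}. The Hamiltonian links only equal or consecutive layers. Since $\langle u,G_Lu\rangle=0$ for real $u$, it has zero diagonal and no links between input nodes.

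As $(1,0)=(y_++y_-)/\sqrt2$, an input $\zeta$ evolves into
\[
\frac1{\sqrt2}\sum_\pm e^{\pm vtG_L}c\otimes y_\pm\otimes\zeta .
\]
We have $Q_m\ge\sum_\pm P^\pm\otimes\pure{y_\pm}\otimes\widehat\Pi_m$, and therefore $\Pi_m(t)\ge(1-\delta(vt))\Pi_m^*$. Lemma~\ref{lem:read} and \eqref{eq:delta} give
\[
\Popt-P_c\le\int_0^\infty pe^{-pt}\delta(vt)\,\dd t\le C\frac pv+C4^{-L}+e^{-pL/(6v)} .
\]
The choice $v=pL/(6\log L)$ makes this at most $C\log L/L$. This completes the proofs of Theorems~\ref{thm:upper} and~\ref{thm:main}.\qed

\section{Discussion and conclusions}

We have shown that, with $H$ and $T$ tuned independently, QSW networks approach the optimal probability of correct detection at every noise level $0<p<1$. No finite network reaches it unless the node basis is already optimal. The convergence rate takes one of three forms, selected by $\Pcl$, $\Pre$ and $\Popt$. No topology improves on the order achieved by a layered network of constant width. Merging the layers of our constructions shows that a single fully connected intermediate layer achieves the same order.

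The constructions use strong couplings, and this is unavoidable. By \eqref{eq:JY},
\[
\|e^{Kt}J\|_Y\ge\sqrt{\Popt-\Pcl}-t\sqrt M\,\|K\| ,
\]
so Lemma~\ref{lem:first} gives
\[
\Popt-P_c\ge\frac{p\,(\Popt-\Pcl)^{3/2}}{3\sqrt M\,\|K\|}.
\]
In case (iii), the scale $v=pL/(6\log L)$ used above therefore has the smallest possible order.

The constant in \eqref{eq:lowB} is very small and has not been optimized, so the logarithmic bound is an asymptotic statement. For networks of the size simulated in \cite{DC1}, the relevant bound is \eqref{eq:lowA}. The exact constant in case (iii) remains open. Our analysis also leaves out the noiseless point $p=0$ and scheme (c) of \cite{DC1}, whose jump rates are not normalized.

\end{document}
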